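\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\uv}{\mathbf{v}}
\newcommand{\uw}{\mathbf{w}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uz}{\mathbf{z}}

\begin{document}

\baselineskip=17pt

\title[Duality for extremal real numbers]
{A short proof of duality for extremal real numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This note is concerned with the link between two problems of uniform
approximation attached to a real number $\xi$ which is not algebraic
of degree $\le 2$. For each $X\ge 1$, the box principle provides an
integer $x_0$ with $1\le x_0\le X$ such that $x_0\xi$ and $x_0\xi^2$
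lie within $O(X^{-1/2})$ of integers. It also provides a non-zero
integer polynomial $P$ of degree $\le 2$, with coefficients bounded
by $X$, such that $P(\xi)=O(X^{-2})$. Put $\gamma=(1+\sqrt5)/2$.
Davenport and Schmidt \cite{DS} showed that the exponent $1/2$ can
never be raised beyond $1/\gamma$, and Arbour and Roy \cite{AR} that
the exponent $2$ can never be raised beyond $\gamma+1$. Roy proved
in \cite{Ra} that both limits are reached, and then that they are
reached by the same numbers $\xi$, called {\it extremal} (Theorem
1.5 of \cite{Rb}).

\begin{theorem}[Roy]
\label{main}
Suppose that $\xi\in\bR$ is not algebraic of degree $\le 2$ over
$\bQ$. Then each of the following properties implies the other.
\begin{itemize}
\item[(a)] For some $c>0$ and every real $X\ge 1$, the system
\[
 |x_0|\le X,\quad
 |x_0\xi-x_1|\le cX^{-1/\gamma},\quad
 |x_0\xi^2-x_2|\le cX^{-1/\gamma}
\]
has a non-zero solution $(x_0,x_1,x_2)\in\bZ^3$.
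\item[(b)] For some $c>0$ and every real $X\ge 1$, the inequality
$|P(\xi)|\le cX^{-\gamma-1}$ has a non-zero solution $P\in\bZ[T]$
of degree $\le 2$ whose coefficients have absolute value $\le X$.
\end{itemize}
\end{theorem}

The proof in \cite{Rb} goes through the structure of the best
approximations to $\xi$. One implication is taken from \cite{Ra},
where the minimal points of an extremal number are described. For
the other, a parallel description of the minimal polynomials is
obtained by means of resultants and of the lemmas of \cite{AR}.

The theorem can also be deduced from general transference results.
Jarn\'{\i}k \cite{Ja} showed that, for $1,\xi,\eta$ linearly
independent over $\bQ$, the two uniform exponents of the pair
$(\xi,\eta)$ satisfy $\hat\lambda+1/\hat\omega=1$. This identity
alone loses a factor $X^\epsilon$, but its versions for
approximation functions, due to Jarn\'{\i}k and to German (see
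Theorems 5 and 8 of \cite{Ga}), do not. German's method, of which
\S6 of \cite{Gb} gives a later account, rests on two transference
statements, one for a single lattice point and one for a pair of
independent points. A construction with families of parallelepipeds
then shows that one of the two applies. Another approach to
Jarn\'{\i}k's identity, by Schmidt and Summerer \cite{SS}, follows
the three successive minima of a varying convex body, using
Minkowski's second theorem and Mahler's duality. A simplification of
Jarn\'{\i}k's proof is also attributed to Khintchine \cite{Kh}. We
have not examined the arguments of \cite{Ja} and \cite{Kh}, and our
comparison is with the later proofs.

Our purpose is to derive Theorem \ref{main} directly from
Minkowski's first convex body theorem. The two problems are governed
by the same function $\psi$ on $(0,\infty)$, the first near $0$ and
the second near $\infty$. We show in Section 2 that
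\[
 \psi(t)\,\psi\big(t\psi(t)/5\big)>1/2 \qquad (t>0).
\]
This one inequality gives both implications, and Section 3 merely
translates it into the norms of Theorem \ref{main}. Its proof has no
case distinction and uses no sequence of minimal points, no exterior
product and no higher successive minima. It works for any pair
$(\xi,\eta)$ as above, and so recovers Jarn\'{\i}k's theorem for
power functions. The descriptions of best approximations in
\cite{Ra,Rb} are neither used nor reproved.

Each of the two steps of the argument has a known source. The first
is a form of the empty cylinder lemma of German and Moshchevitin
(Lemma 1 of \cite{GM}), which they apply to inequalities of Schmidt
and Summerer and, together with Minkowski's theorem, to Nesterenko's
criterion. We also borrow from \cite{GM} the functions $h$ and $r$
below, and the idea of using them to treat the two problems alike.
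The second step is the classical device behind the transference
theorems of Khintchine and Mahler (see \cite{Ma}). The
simplification comes from observing that, when the first step is
applied to a point realizing $\psi(t)$, its conclusion is exactly
what the second step requires.

\section{A transference inequality}

From now on, we fix real numbers $\xi$ and $\eta$ such that
$1,\xi,\eta$ are linearly independent over $\bQ$. We equip $\bR^3$
with its usual scalar product and let $\uu$ be the unit vector in
the direction of $(1,\xi,\eta)$. For $\ux\in\bR^3$, we write
$\ux'=\ux-(\ux\cdot\uu)\uu$ for the component of $\ux$ orthogonal to
$\uu$, and we put
\[
 h(\ux)=|\ux\cdot\uu| \et r(\ux)=(\ux'\cdot\ux')^{1/2}.
\]
By the hypothesis on $\xi$ and $\eta$, a non-zero point of $\bZ^3$
is neither orthogonal nor parallel to $\uu$. So $h$ and $r$ are
positive at such a point.

The only result that we quote is Minkowski's theorem: {\it a convex
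subset of $\bR^3$ which is symmetric about $0$ and has volume $>8$
contains a non-zero point of $\bZ^3$.} For $t>0$, it applies to the
cylinder $r(\ux)\le t$, $h(\ux)\le 2t^{-2}$, whose volume is $4\pi$.
As this cylinder contains only finitely many integer points, the
minimum
\[
 \psi(t)=\min\{\,h(\ux)\,;\ \ux\in\bZ^3\setminus\{0\},\ r(\ux)\le t\,\}
\]
exists and satisfies
\begin{equation}
\label{dirichlet}
 0<\psi(t)\le 2t^{-2}.
\end{equation}

\begin{proposition}
\label{key}
For each $t>0$, we have $\psi(t)\,\psi\big(t\psi(t)/5\big)>1/2$.
\end{proposition}

\begin{proof}
Put $X=\psi(t)$ and choose $\ux\in\bZ^3$ with $h(\ux)=X$ and
$r(\ux)\le t$. Let $\uy$ be any non-zero point of $\bZ^3$ with
$Xh(\uy)\le 1/2$. It suffices to show that $r(\uy)\ge tX/4$, since
then no such $\uy$ can realize the minimum $\psi(tX/5)$.

The product $\ux\cdot\uy=(\ux\cdot\uu)(\uy\cdot\uu)+\ux'\cdot\uy'$
is an integer, and $|\ux'\cdot\uy'|\le t\,r(\uy)$. So $Xh(\uy)$ lies
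within $t\,r(\uy)$ of an integer. As it belongs to $[0,1/2]$, no
integer is closer to it than $0$, and therefore
\begin{equation}
\label{slope}
 Xh(\uy)\le t\,r(\uy).
\end{equation}

Now put $\uv=\uy'/r(\uy)$, so that
$\uy=(\uy\cdot\uu)\uu+r(\uy)\uv$, and choose $\uw$ such that
$(\uu,\uv,\uw)$ is an orthonormal basis of $\bR^3$. The conditions
\[
 |\uz\cdot\uu|\le X/2,\qquad
 |\uz\cdot\uy|<1,\qquad
 |\uz\cdot\uw|\le t/2
\]
define a parallelepiped of volume $2tX/r(\uy)$. If $\uz$ is an
integer point in it, then the integer $\uz\cdot\uy$ vanishes, and
(\ref{slope}) gives
\[
 |\uz\cdot\uv|=\frac{h(\uy)}{r(\uy)}\,|\uz\cdot\uu|\le \frac t2 .
\]
Thus $r(\uz)\le|\uz\cdot\uv|+|\uz\cdot\uw|\le t$ while
$h(\uz)<X=\psi(t)$, which forces $\uz=0$. By Minkowski's theorem, we
conclude that $2tX/r(\uy)\le 8$, as required.
\end{proof}

For $0<\lambda<1$, define
\[
 K(\lambda)=\sup_{t>0}\ t\,\psi(t)^\lambda\ \in(0,\infty].
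\]

\begin{corollary}
\label{symmetry}
We have $K(1-\lambda)\le 10K(\lambda)$ whenever $0<\lambda<1$.
\end{corollary}

\begin{proof}
For $t>0$ and $s=t\psi(t)/5$, the proposition yields
\[
 K(\lambda)\ge s\,\psi(s)^\lambda
 \ge\frac{t\psi(t)}{5}\,\big(2\psi(t)\big)^{-\lambda}
 \ge\frac{1}{10}\,t\,\psi(t)^{1-\lambda}. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

For $\ux=(x_0,x_1,x_2)\in\bR^3$, let $\|\ux\|=\max_i|x_i|$ and put
\[
 L(\ux)=\max\{|x_0\xi-x_1|,\,|x_0\eta-x_2|\}
 \et
 M(\ux)=|x_0+x_1\xi+x_2\eta|.
\]
Since $1-1/\gamma=1/(\gamma+1)$, Theorem \ref{main} is the case
$\eta=\xi^2$, $\lambda=1/\gamma$ of the equivalence between (a) and
(b) below, with $P=x_0+x_1T+x_2T^2$.

\begin{theorem}
Let $1/2\le\lambda<1$ and let $\mu=1-\lambda$. Then these four
properties are equivalent.
\begin{itemize}
\item[(a)] For some $c>0$ and every real $X\ge1$, there is a
non-zero $\ux\in\bZ^3$ with $|x_0|\le X$ and
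$L(\ux)\le cX^{-\lambda}$.
\item[(b)] For some $c>0$ and every real $X\ge1$, there is a
non-zero $\ux\in\bZ^3$ with $\|\ux\|\le X$ and
$M(\ux)\le cX^{-1/\mu}$.
\item[(c)] $K(\lambda)$ is finite.
\item[(d)] $K(\mu)$ is finite.
\end{itemize}
\end{theorem}

\begin{proof}
Corollary \ref{symmetry}, applied to $\lambda$ and to $\mu$, shows
that (c) and (d) are equivalent. It remains to check that they are
restatements of (a) and (b).

Two semi-norms on $\bR^3$ with the same kernel are equivalent. So,
with implied constants depending only on $\xi$ and $\eta$, we have
\begin{equation}
\label{norms}
 L(\ux)\asymp r(\ux),\quad
 M(\ux)\asymp h(\ux),\quad
 |x_0|+L(\ux)\asymp\|\ux\|\asymp h(\ux)+r(\ux).
\end{equation}
Moreover, (a) and (b) are unaffected if the bound $X$ on $|x_0|$ or
on $\|\ux\|$ is relaxed to $AX$ for a constant $A\ge1$. Indeed, one
recovers the original condition, with a larger $c$, by using the
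relaxed one at $X/A$ when $X\ge A$ and the point $(1,0,0)$ when
$1\le X<A$.

By these remarks, and since $X^{-\lambda}\le X$, property (a)
amounts to the existence, for each $X\ge1$, of a non-zero
$\ux\in\bZ^3$ with $r(\ux)\ll X^{-\lambda}$ and $h(\ux)\ll X$. In
other words, it means that, for some $C\ge1$,
\begin{equation}
\label{conda}
 \psi(CX^{-\lambda})\le CX\qquad(X\ge1).
\end{equation}
In the same way, (b) amounts to the conditions $r(\ux)\ll X$ and
$h(\ux)\ll X^{-1/\mu}$, and so means that, for some $C\ge1$,
\begin{equation}
\label{condb}
 \psi(CX)\le CX^{-1/\mu}\qquad(X\ge1).
\end{equation}

By definition of $K$, property (c) implies (\ref{conda}) with
$C=\max\{1,K(\lambda)\}$, and (d) implies (\ref{condb}) with
$C=\max\{1,K(\mu)\}$. Conversely, (\ref{conda}) gives
$t\psi(t)^\lambda\le C^2$ for $0<t\le C$, while (\ref{dirichlet})
gives $t\psi(t)^\lambda\le 2t^{1-2\lambda}\le2$ for $t\ge C$. Hence
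(a) implies (c). Finally, (\ref{condb}) gives $t\psi(t)^\mu\le C^2$
for $t\ge C$, while (\ref{dirichlet}) gives
$t\psi(t)^\mu\le 2t^{1-2\mu}\le2C$ for $0<t\le C$. Hence (b) implies
(d).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR}
B.~Arbour and D.~Roy, A Gel'fond type criterion in degree two,
{\it Acta Arith.} {\bf 111} (2004), 97--103.

\bibitem{DS}
H.~Davenport and W.~M.~Schmidt, Approximation to real numbers by
algebraic integers, {\it Acta Arith.} {\bf 15} (1969), 393--416.

\bibitem{Ga}
O.~N.~German, On Diophantine exponents and Khintchine's transference
principle, {\it Moscow J. Combin. Number Theory} {\bf 2}:2 (2012),
22--51; arXiv:1004.4933.

\bibitem{Gb}
O.~N.~German, Transference theorems for Diophantine approximation
with weights, {\it Mathematika} {\bf 66} (2020), 325--342;
arXiv:1905.01512.

\bibitem{GM}
O.~N.~German and N.~G.~Moshchevitin, On transference principle and
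Nesterenko's linear independence criterion, arXiv:2103.12113.

\bibitem{Ja}
V.~Jarn\'{\i}k, Zum Khintchineschen ``\"Ubertragungssatz'',
{\it Trudy Tbilis. Mat. Inst.} {\bf 3} (1938), 193--216.

\bibitem{Kh}
A.~Ya.~Khintchine, On some applications of the method of the
additional variable (in Russian), {\it Uspekhi Mat. Nauk}
{\bf 3}:6(28) (1948), 188--200.

\bibitem{Ma}
K.~Mahler, Ein \"Ubertragungsprinzip f\"ur lineare Ungleichungen,
{\it \v{C}asopis P\v{e}st. Mat. Fys.} {\bf 68} (1939), 85--92.

\bibitem{Ra}
D.~Roy, Approximation to real numbers by cubic algebraic integers I,
{\it Proc. London Math. Soc.} {\bf 88} (2004), 42--62;
arXiv:math/0210181.

\bibitem{Rb}
D.~Roy, Diophantine approximation in small degree,
arXiv:math/0303150.

\bibitem{SS}
W.~M.~Schmidt and L.~Summerer, Parametric geometry of numbers and
applications, {\it Acta Arith.} {\bf 140} (2009), 67--91.

\end{thebibliography}

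\end{document}
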